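# Entanglement Access Control over Lossy Links: Success Probability With and Without Classical Signaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entanglement access control (EAC) selects $k$ of $n$ nodes, fairly and anonymously, to use a multipartite entangled resource. The Dicke-state EAC of Illiano *et al.* succeeds with probability $(1-q^M)^k$, where $q=1-p$ is the loss probability and $M$ is the number of distribution attempts. It still needs classical messages for heralding and teleportation. With such messages, we show that the optimum is $\Pr[\mathrm{Bin}(n,1-q^M)\ge k]$. Our main results concern EAC with no classical messages at all:

1. For $p\le 1/2$, if success is fixed by classical randomness and the losses, as in the Dicke lottery, then the optimum over all states, codes and horizons is exactly $p^k/(1-q^k)$.
2. For $k=2$ and every $p<1/2$, resolving the contention by a Bell-nonlocal measurement strictly exceeds this value.
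3. No protocol exceeds $\lfloor 1/p\rfloor^{1-k}$, while for $p>1/2$ the success probability tends to one.

At high loss and with enough nodes, our signaling-free EAC outperforms the heralded Dicke EAC by a factor of order $1/p$.

## I. Introduction

In the Quantum Internet, a multipartite entangled state is a shared resource, and the nodes must agree on who uses it. This is the task of *entanglement access control* (EAC) [1], [2]. Illiano, Caleffi, Viscardi and Cacciapuoti [1] solved it with a lottery based on Dicke states. Their protocol is fair and anonymous, and the lottery itself needs no classical messages. Over lossy links it succeeds with probability

$$P_s^{\rm D}=(1-q^M)^k \tag{1}$$

[1, Prop. 3]. The value is smaller if the contended resource is also subject to loss [1, Prop. 4].

Two issues remain. First, (1) does not improve as nodes are added, and no converse accompanies it. Second, classical signaling is removed only from the lottery. Heralds, teleportation corrections and parity bits still cross the classical network.

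In this paper we address both issues.

- **With signaling**, we give a fair and anonymous EAC with the largest possible success probability. It reduces the failure probability from order $q^M$ to order $q^{M(n-k+1)}$. This step is elementary and serves as a benchmark.
- **Without signaling**, for $p\le1/2$, we determine the limit $p^k/(1-q^k)$ of all *pre-resolved* protocols. These are the protocols whose success is fixed by classical randomness and the losses. The converse allows arbitrary entangled states, codes and carrier dimensions.
- We design a **Bell-assisted EAC** that beats every pre-resolved protocol. Unlike a Dicke lottery, its contention rule cannot be replaced by shared randomness.
- We prove a **converse for all signaling-free protocols**, which also tolerates imperfect fidelity. It fixes the order $p^{k-1}$ of the optimum and shows that $q=1/2$ is a sharp threshold.

### A. Related Works

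The hierarchical EAC of Takahashi and Tobe [3] extends [1] to several local networks and keeps (1) for its inner stage. Serving whichever links happen to be ready is a standard policy in entanglement switches [4], and our heralded protocol applies that policy.

Our signaling-free designs build on known ideas. For two nodes, keeping the first photon that arrives is the midpoint-source protocol of Jones *et al.* [5], [6]. The same rule is known classically as MinHash [7]. Bavarian *et al.* [8] proved that MinHash is optimal for correlated sampling, where each party must output an element of its own set. That result does not cover quantum information encoded across many carriers. Our overbooking step follows the principle of slotted ALOHA.

The closest work to our converse is that of Khanian *et al.* [9] on entanglement sharing with an unknown partner. For EPR pairs, they show that two sets of shares joined by an even path of authorized pairs must intersect. Proposition 3 extends this monogamy condition to GHZ states. We combine it with Kleitman's argument on unions of intersecting families [10], [11]. Our Bell-assisted protocol uses the threshold code of Cleve, Gottesman and Lo [12] and a three-setting Bell test of Mermin's type [13].

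The point-to-point erasure channel has zero unassisted quantum capacity for $q\ge1/2$ [14], and its reliability and fidelity are studied in [15], [16]. Chen *et al.* [17] determine the rate of EPR distribution from a central source over erasure channels when classical communication is free. To the best of our knowledge, the bounds below for signaling-free access, and the Bell advantage over the midpoint-source rule, are new.

Sec. II gives the model and Sec. III states the problem. Sec. IV presents the protocols, Sec. V analyzes them, and Sec. VI compares them with (1). Sec. VII concludes. The proofs are in the appendices.

## II. Preliminaries

### A. System Model

We use the star network of [1]. An orchestrator $N_0$ is linked to nodes $N_1,\dots,N_n$. In each of $M$ time slots it sends one *carrier* on each link. Each carrier independently arrives intact with probability $p\in(0,1)$ and is lost with probability $q=1-p$. A node knows which of its own carriers arrived.

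A carrier may have any finite dimension, and it may be in a distinguished idle state. Local operations are ideal within the $M$ slots. The nodes have no prior entanglement and no quantum links among themselves.

The contended resource is

$$|G_k\rangle=\big(|0\rangle^{\otimes k}+|1\rangle^{\otimes k}\big)/\sqrt2,\qquad 2\le k\le n .$$

For $k=2$ this is an EPR pair. At the end of a round, each node outputs a qubit and either *claims* access or stays silent.

### B. Definitions

**Definition 1 (Arrival Pattern).** The pattern $A_i\subseteq[M]=\{1,\dots,M\}$ is the set of slots in which a carrier reached $N_i$. For a family $\mathcal F$ of patterns, let

$$\mu(\mathcal F)=\sum_{A\in\mathcal F}p^{|A|}q^{M-|A|}.$$

The family is *intersecting* if $A\cap B\ne\emptyset$ for all $A,B\in\mathcal F$. In particular, an intersecting family does not contain $\emptyset$.

**Definition 2 (Heralded and Signaling-Free Protocols).** A *heralded* protocol may use unlimited classical communication among all parties. In a *signaling-free* protocol, $N_0$ draws a classical seed $\omega$ and sends an arbitrary joint state $\rho_\omega$ of the $nM$ carriers. Each node then applies an arbitrary quantum instrument to the carriers it received. The instrument may depend on the node's pattern. It produces the output qubit and a classical record, which includes the decision to claim.

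Our converses allow every node to know $\omega$. In our protocols only $N_0$ knows it.

**Definition 3 (Success Probability).** The *history* of a round consists of the seed, the patterns, and all records and messages. A round *succeeds at level $\delta$* if exactly $k$ nodes claim and, given the history, their qubits have fidelity $\langle G_k|\rho|G_k\rangle\ge1-\delta$. We denote the probability of this event by $P_s(\delta)$ and write $P_s=P_s(0)$.

**Definition 4 (Pre-Resolved Success).** A tuple $(\omega,A_1,\dots,A_n)$ is *resolved* if there is a $k$-set $K$ such that, given the tuple, with certainty exactly the nodes in $K$ claim and their qubits are in state $|G_k\rangle$. Let $P_s^0\le P_s$ be the probability of a resolved tuple. A protocol is *pre-resolved* if $P_s^0=P_s$.

**Definition 5 (Fairness, Anonymity, Awareness).**

- A protocol is *fair* if, given success, the winner set is uniformly distributed.
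- Let a coalition of nodes follow the protocol and then jointly measure everything it holds, including any public messages. The protocol is *anonymous* if, given success and the coalition's result, winner sets that agree on the coalition are equally likely. When heralds are public, this is required only of sets of connected nodes.
- A protocol is *aware* if $N_0$ names the winner set, and only rounds won by that set count as successful.

## III. Entanglement Access Control and Classical Signaling

### A. Dicke Lottery vs Classical Seed

In [1], the ancillas kept by $N_0$ identify the winner set, and the nodes measure their Dicke qubits in the computational basis. No statistic changes if $N_0$ measures the ancillas before sending anything. The lottery is therefore equivalent to a classical seed. The round succeeds when the set named by this seed is connected, so success is fixed by the seed and the losses. Definition 4 captures this property, without restricting the states or the decoders.

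### B. Problem Statement

We ask three questions.

- What is the largest $P_s$ of a heralded EAC?
- What is the largest $P_s$ of a pre-resolved EAC that uses no classical signaling?
- Can measurements at the nodes do better than any classical seed, and by at most how much?

## IV. EAC Design

### A. Connected-Set Lottery

This protocol is heralded. Each carrier holds halves of two EPR pairs shared with $N_0$, one for the access flag and one for the resource. After $M$ slots, the heralds reveal the set $S$ of nodes that received a carrier.

If $|S|\ge k$, then $N_0$ draws a uniform $k$-subset $K\subseteq S$, for instance by measuring a weight-$k$ Dicke state on $|S|$ qubits. To each node in $K$ it teleports the flag $|1\rangle$ and one qubit of $|G_k\rangle$. To each node in $S\setminus K$ it teleports $|0\rangle|0\rangle$.

### B. First-Arrival Access with Overbooking

This protocol and the next two are signaling-free. Fix an integer $u$ with $1\le u\le n/k$.

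1. $N_0$ draws $u$ disjoint groups of $k$ nodes uniformly at random.
2. In every slot, it sends a fresh copy of $|G_k\rangle$ to each group. All other nodes get idle carriers.
3. A node keeps the first non-idle qubit that arrives and claims access. If none arrives, it stays silent.

Each node needs one memory qubit. For $u=1$ the protocol is aware, and more than $k$ nodes never claim. For $u>1$ it gives up these two properties in exchange for a higher success probability at high loss.

### C. Bell-Assisted Access

Let $k=2$ and $p<1/2$, and choose one pair of nodes uniformly at random. We first describe a block of three slots.

Each slot carries a fresh *data* EPR pair. In addition, $N_0$ prepares one *contention-resolution* EPR pair and encodes each half with the qutrit code [12]

$$|s\rangle\mapsto \tfrac1{\sqrt3}\sum_{t\in\mathbb Z_3}|t,\;t+s,\;t+2s\rangle,\qquad s\in\{0,1\}.$$

The $j$-th share travels in the carrier of slot $j$. Any two shares recover the encoded qubit exactly.

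A node that receives one carrier keeps the data qubit of that slot. A node that receives two or three decodes its contention-resolution qubit and measures an observable $O(\alpha)=Z\cos\alpha+X\sin\alpha$. The outcome selects the data qubit to keep, as in the following table, where $\cos\phi=1/(2q)$.

| Pattern | Observable | Slot kept on $+1$ | Slot kept on $-1$ |
|---|---|---|---|
| $\{1,2\}$ or $\{1,2,3\}$ | $O(0)$ | 1 | 2 |
| $\{1,3\}$ | $O(\phi)$ | 1 | 3 |
| $\{2,3\}$ | $O(-\phi)$ | 3 | 2 |

For general $M$, the slots form $\lfloor M/3\rfloor$ independent blocks. A node uses the first block in which it receives something. If there is none, it applies the first-arrival rule to the remaining slots. It claims access whenever it keeps a qubit.

### D. Threshold-Coded Access

For $p>1/2$, $N_0$ chooses one group uniformly at random and prepares one copy of $|G_k\rangle$. It encodes each qubit with a $((t,2t-1))$ threshold scheme, where $t=\lceil M/2\rceil$, and sends one share per slot. Such a scheme exists with shares of dimension $O(t)$, and any $t$ shares recover the qubit [12]. A node decodes and claims if it receives at least $t$ shares.

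## V. EAC Analysis

### A. Heralded Distribution

**Proposition 1.** *The connected-set lottery is fair, anonymous and aware. With $\pi=1-q^M$, it attains*

$$P_s^{\rm H}=\sum_{j=k}^{n}\binom nj\pi^j(1-\pi)^{n-j}. \tag{2}$$

*No heralded protocol has a larger $P_s$.*

*Proof:* See Appendix A.

*Remark.* For $n>k$, (2) is strictly larger than (1). Suppose instead that the two EPR pairs are lost separately, as in [1, Prop. 4]. The same protocol then attains (2) with $\pi=(1-q_{\rm cr}^{\overline M})(1-q_{\rm e}^{\overline M})$, whereas [1] attains $\pi^k$.

### B. Signaling-Free Distribution

Define

$$C=\frac{p^k}{1-q^k},\qquad R=C\,(1-q^{kM}),\qquad \gamma(u)=u\,q^{kM(u-1)} .$$

**Proposition 2.** *The three signaling-free protocols of Sec. IV are fair and anonymous. First-arrival access with $u$ groups has $P_s=P_s^0=R\,\gamma(u)$. If $n\ge k/(1-q^{kM})$, then some $u$ gives $P_s>C/e$.*

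*Proof:* See Appendix B.

First-arrival access discards all but one carrier per node, so one might expect coding to improve on it. The next result limits what any code can do.

**Proposition 3 (Structure of Resolved Rounds).** *Fix a signaling-free protocol and a seed. There are finitely many labels $c$, each with a $k$-set $K_c$ of nodes and families $\mathcal F_{ic}$ for $i\in K_c$, such that:*

1. *each $\mathcal F_{ic}$ is nonempty and intersecting;*
2. *for each node $i$, the families $\mathcal F_{ic}$ are pairwise disjoint;*
3. *every resolved tuple has a label $c$ such that its winner set is $K_c$, $A_i\in\mathcal F_{ic}$ for all $i\in K_c$, and $A_i\notin\bigcup_{c'}\mathcal F_{ic'}$ for all $i\notin K_c$.*

*Proof:* See Appendix C.

**Proposition 4 (Main Converse).** *Let $p\le1/2$. Every signaling-free protocol satisfies*

$$P_s^0\le R\max_{1\le u\le n/k}\gamma(u)<C, \tag{3}$$

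*where $u$ ranges over real numbers. Every aware signaling-free protocol satisfies $P_s^0\le R$.*

*Proof:* See Appendix D.

**Corollary 1.** *Let $p\le1/2$, and consider pre-resolved signaling-free protocols.*

1. *For every $n\ge k$, the supremum of $P_s$ over all protocols and horizons is exactly $p^k/(1-q^k)$.*
2. *Among aware protocols, the optimum is exactly $R$ for every $n$ and $M$.*
3. *Among all protocols, first-arrival access is exactly optimal if $q^{kM}\le1/e$, or if $k$ divides $n$ and $q^{nM}\ge1/e$. It is always within a factor of two of the optimum.*

*For $M=1$, items 2 and 3 hold without assuming that the protocol is pre-resolved.*

*Proof:* See Appendix D.

For $k=2$ we have $C=p/(2-p)$. Thus no pre-resolved coding scheme improves on the midpoint-source rule in the limit of many slots.

### C. A Quantum-Genuine Advantage

**Proposition 5.** *Let $k=2$, $p<1/2$ and $L=\lfloor M/3\rfloor$. Bell-assisted access is aware and attains*

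$$P_s=R+\frac{p^4(1-2p)^2}{4}\cdot\frac{1-q^{6L}}{1-q^6}. \tag{4}$$

*For every $M\ge3$ it therefore beats every aware pre-resolved signaling-free protocol. For large $M$ it exceeds $p/(2-p)$, and so it beats every pre-resolved signaling-free protocol, whatever its horizon and number of nodes.*

*Proof:* See Appendix E.

*Remark.* The gain in (4) is numerically small. Its significance is that no classical seed can reproduce it, and hence no Dicke lottery can. The losses serve as the measurement settings of a Bell test, and the entanglement for that test crosses the same lossy links as the data.

### D. Limits for Arbitrary Protocols

**Proposition 6.** *Let $p\le1/2$, $m=\lfloor1/p\rfloor$ and $0\le\delta<1/7$. Every signaling-free protocol satisfies*

$$P_s(\delta)\le\frac{m^{-k}\min\{m,\;nM/k\}}{1-7\delta}. \tag{5}$$

*Proof:* See Appendix F.

**Proposition 7.** *Let $p>1/2$, let $B\sim\mathrm{Bin}(M,p)$, and put*

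$$\beta=\Pr[B>M/2]+\tfrac12\Pr[B=M/2].$$

*Threshold-coded access attains $P_s=P_s^0=\beta^k$, and every signaling-free protocol has $P_s^0\le\beta^{k-1}$. Hence the smallest value of $1-P_s^0$ is $(4pq)^{M/2+o(M)}$ as $M\to\infty$.*

*Proof:* See Appendix G.

Propositions 6 and 7 give a sharp threshold. For $q<1/2$, signaling-free EAC can be made arbitrarily reliable. For $q\ge1/2$, its success probability never exceeds $2^{1-k}$.

## VI. Performance Analysis

All comparisons in this section follow from the closed forms above.

### A. Heralded EAC

Fix $n$ and $k$, and let $\varepsilon=q^M\to0$. Then

$$1-P_s^{\rm D}\sim k\varepsilon,\qquad 1-P_s^{\rm H}\sim\binom n{k-1}\varepsilon^{\,n-k+1}.$$

For $n=10$, $k=2$, $q=0.7$ and $M=3$, (1) is about $0.43$, while (2) exceeds $0.999$.

### B. Signaling-Free EAC

With one group and $M\ge2$, removing the signaling has a cost, since $R<P_s^{\rm D}$. Overbooking reverses the comparison at high loss. We have $C\ge p^{k-1}/k$ and $P_s^{\rm D}\le(Mp)^k$. For $n\ge k/(1-q^{kM})$, Proposition 2 therefore gives

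$$\frac{P_s}{P_s^{\rm D}}>\frac1{e\,k\,M^k\,p},$$

which is unbounded as $p\to0$. For $n=100$, $k=2$, $M=1$ and $p=0.01$, the Dicke EAC attains $10^{-4}$ with signaling. First-arrival access with $u=50$ attains about $1.9\times10^{-3}$ without it.

Proposition 6 bounds what any further design can add. For $p\le1/2$ we have $1/m<p/q$. The supremum of $P_s$ over all signaling-free protocols and horizons therefore satisfies

$$\frac{p^{k-1}}k\le\sup P_s\le\Big(\frac pq\Big)^{k-1}.$$

Moreover, if $k$ divides $n$, then

$$R\,\gamma(n/k)\ge\frac{nM}{k}\Big(\frac pq\Big)^kq^{nM}.$$

By (5), first-arrival access is then within a factor $q^{-nM}$ of every signaling-free protocol. In particular, it is asymptotically optimal as $nMp\to0$.

## VII. Conclusions

We determined the optimal success probability of heralded EAC. For $p\le1/2$, we also determined the limit $p^k/(1-q^k)$ of pre-resolved EAC without signaling. A Bell-nonlocal contention rule exceeds this limit for $k=2$ and $p<1/2$, and no protocol exceeds the order $p^{k-1}$.

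The exact optimum over signaling-free protocols that are not pre-resolved remains open. At high loss and long horizons, our bounds on it differ by a factor of about $k$. We also do not know whether a Bell advantage exists for $k\ge3$. Finally, our anonymity guarantee concerns coalitions of nodes, as required in [1], and does not cover eavesdroppers on the quantum links.

## Appendix A: Proof of Proposition 1

Each node belongs to $S$ independently with probability $\pi$, and the protocol succeeds exactly when $|S|\ge k$. This gives (2). The protocol treats all nodes alike, so it is fair, and $N_0$ knows $K$.

Given the heralds, $K$ is uniform among the $k$-subsets of $S$. The teleportation messages are uniform and independent of the teleported state. The flags and the reduced state held by a coalition depend on $K$ only through its intersection with the coalition. This proves anonymity.

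For the converse, consider a node that received no carrier. It starts in a product state with the rest of the network, and it takes part only in local operations and classical communication. Given the history, it is therefore still in a product state with the rest, so it cannot hold a qubit of $|G_k\rangle$. Success thus requires at least $k$ nonempty patterns, which has probability (2). ∎

## Appendix B: Proof of Proposition 2

The law of each protocol is invariant under permutations of the nodes, which gives fairness. A permutation that fixes every member of a coalition leaves the coalition's systems unchanged. Such permutations act transitively on the winner sets that have a given intersection with the coalition. This gives anonymity.

In first-arrival access, suppose that the $k$ claimants hold qubits from more than one copy of $|G_k\rangle$. Then each of these copies is incomplete, and the claimants' state is separable. Success therefore occurs exactly when all nodes of one group have the same first arrival and the other groups receive nothing. This event is fixed by the seed and the patterns, and its probability is

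$$u\,q^{kM(u-1)}\sum_{j=1}^M(pq^{j-1})^k=R\,\gamma(u).$$

For the last claim, put $y=1-q^{kM}$ and $u=\lfloor1/y\rfloor$. Then $u\le n/k$ and $1/(u+1)<y\le1/u$. The function $y\mapsto uy(1-y)^{u-1}$ is increasing on $[0,1/u]$. Hence

$$R\,\gamma(u)=C\,uy(1-y)^{u-1}\ge C\Big(\frac u{u+1}\Big)^u>\frac Ce. \qquad ∎$$

## Appendix C: Proof of Proposition 3

Call a pair $v=(i,A)$, consisting of a node and a pattern, a *port*. Dilate the instrument of port $v$ to a unitary $U_v$. It acts on the carriers of node $i$ in the slots of $A$, and on an ancilla reserved for this port alone. Let $|\psi\rangle$ be a purification of $\rho_\omega$, tensored with the initial states of all these ancillas.

Let $X_v=U_v^\dagger XU_v$ and $Z_v=U_v^\dagger ZU_v$, where $X$ and $Z$ act on the output qubit. These are anticommuting Hermitian unitaries. Say that $(i,A)$ and $(i',A')$ *overlap* if $i=i'$ and $A\cap A'\neq\emptyset$. The operators of two distinct ports that do not overlap act on disjoint systems, so they commute.

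A *cluster* is a set $e$ of $k$ ports at distinct nodes, each of which claims with certainty, and whose joint output is $|G_k\rangle$. No port of a cluster has an empty pattern, because the output of such a port is in a product state with the other outputs. The stabilizers of $|G_k\rangle$ give

$$Z_v|\psi\rangle=Z_{v'}|\psi\rangle\quad(v,v'\in e),\qquad X_e|\psi\rangle=|\psi\rangle,\qquad X_e:=\prod_{v\in e}X_v. \tag{6}$$

Consider the ports that belong to some cluster, and join two of them if they lie in a common cluster. The labels $c$ are the connected components of this graph.

*Claim: if a port $v$ and a cluster $e$ lie in the same component, then $v$ overlaps a port of $e$.*

By (6) and connectivity, $Z_w|\psi\rangle$ is the same unit vector $|z\rangle$ for every port $w$ of the component. Take $w\in e$. Since $Z_w$ anticommutes with $X_e$,

$$X_e|z\rangle=X_eZ_w|\psi\rangle=-Z_wX_e|\psi\rangle=-|z\rangle .$$

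Suppose that $v$ overlaps no port of $e$. Then $v\notin e$, because $v$ has a nonempty pattern and so overlaps itself. Hence $Z_v$ commutes with $X_e$, and

$$X_e|z\rangle=X_eZ_v|\psi\rangle=Z_vX_e|\psi\rangle=|z\rangle .$$

This contradiction proves the claim.

By the claim, every port of a component lies at a node of every cluster of that component. All clusters of component $c$ therefore have the same node set $K_c$. Let $\mathcal F_{ic}$ be the set of patterns $A$ for which $(i,A)$ lies in component $c$.

Take $A,A'\in\mathcal F_{ic}$ and a cluster containing $(i,A')$. This cluster has no other port at node $i$, so the claim gives $A\cap A'\ne\emptyset$. This proves item 1. Item 2 holds because components are disjoint.

In a resolved tuple, the winners' ports form a cluster, since their outputs do not depend on the other nodes' patterns. The remaining ports are silent with certainty, so they belong to no cluster. This proves item 3. ∎

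## Appendix D: Proof of Proposition 4 and Corollary 1

It suffices to prove the bounds for each fixed seed. Let $P$ be the probability of a resolved tuple for that seed. Put $\mu_{ic}=\mu(\mathcal F_{ic})$ for $i\in K_c$, put $\mu_{ic}=0$ otherwise, and let $s_i=1-\sum_c\mu_{ic}$. No family contains $\emptyset$, so $s_i\ge q^M$. Proposition 3 and the independence of the patterns give

$$P\le\sum_c\ \prod_{i\in K_c}\mu_{ic}\prod_{i\notin K_c}s_i. \tag{7}$$

**Step 1: a union of $r$ intersecting families has measure at most $1-q^r$.** This step is classical, and we include the argument.

For $r=1$ we use Katona's circle method, in the form given in [18]. Place the $M$ slots independently and uniformly on a circle of length one. Let $A_t$ be the set of slots in the arc $[t,t+p)$. Each $A_t$ has law $\mu$, so $\mu(\mathcal F)$ is the expected length of $T=\{t:A_t\in\mathcal F\}$.

If $t_0\in T$, then $T\subseteq(t_0-p,t_0+p)$. For $0<a<p$, the arcs starting at $t_0+a$ and $t_0+a-p$ are disjoint, because $2p\le1$. At most one of these two points lies in $T$. Hence $T$ has length at most $p$, and $\mu(\mathcal F)\le p$.

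For general $r$ we follow Kleitman [10]. Replace each family by its upward closure, which is still intersecting. The complements are decreasing events, each of probability at least $q$. Harris' inequality [19] states that decreasing events are positively correlated under a product measure. The intersection of the complements therefore has probability at least $q^r$.

**Step 2: for each node $i$,**

$$\sum_c\mu_{ic}^k\le C\,(1-s_i^k). \tag{8}$$

Write $s=s_i$, and choose the integer $t\ge0$ with $q^{t+1}<s\le q^t$. By Step 1 and disjointness, the $r$ largest $\mu_{ic}$ sum to at most $\min\{1-q^r,1-s\}$. This is the $r$-th partial sum of the nonincreasing sequence

$$(p,\ pq,\ \dots,\ pq^{t-1},\ q^t-s,\ 0,\ \dots),$$

whose total is $1-s$. This sequence therefore majorizes $(\mu_{ic})_c$. Karamata's inequality for the convex function $x^k$ gives

$$\sum_c\mu_{ic}^k\le C(1-q^{kt})+(q^t-s)^k .$$

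The ratio

$$\frac{(1-x)^k}{1-x^k}=\frac{(1-x)^{k-1}}{1+x+\dots+x^{k-1}}$$

decreases on $[q,1)$ and equals $C$ at $x=q$. Taking $x=s/q^t$ yields $(q^t-s)^k\le C(q^{kt}-s^k)$, which is also true when $x=1$. This proves (8).

For an aware protocol, only labels with $K_c$ equal to the named set $K$ count. By Hölder's inequality and (8),

$$P\le\sum_c\prod_{i\in K}\mu_{ic}\le\prod_{i\in K}\big(C(1-s_i^k)\big)^{1/k}\le R .$$

**Step 3: combining the nodes.** Put

$$Y=q^{-kM}-1,\qquad y_i=s_i^{-k}-1\in[0,Y],\qquad a_{ic}=\mu_{ic}/s_i .$$

By (8), $\sum_ca_{ic}^k\le Cy_i$. If there is no label, then $P=0$. Otherwise at least $k$ of the $y_i$ are positive. By continuity, there is then a $\theta>0$ such that the numbers $b_i=\min\{y_i/\theta,1\}$ sum to $k$.

Let $\lambda_i=\max\{y_i/\theta,1\}$ and $\Lambda=\prod_{i=1}^n\lambda_i$. Note that $y_i/\lambda_i=\theta b_i$. Since every $\lambda_i\ge1$, the AM–GM inequality gives

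$$\prod_{i\in K_c}a_{ic}\le\frac{\Lambda^{1/k}}k\sum_{i\in K_c}\frac{a_{ic}^k}{\lambda_i}.$$

Summing over $c$ in (7) yields $P\le C\,\theta\,\Lambda^{1/k}\prod_is_i$. Equivalently,

$$\Big(\frac PC\Big)^k\le\prod_{i=1}^n\frac{\theta^{b_i}\lambda_i}{1+y_i}. \tag{9}$$

**Step 4: two cases.**

Suppose first that $\theta\le Y$. If $y_i\ge\theta$, then $b_i=1$ and the $i$-th factor of (9) equals $y_i/(1+y_i)$. If $y_i<\theta$, then $\lambda_i=1$, and Bernoulli's inequality gives $1+y_i=1+b_i\theta\ge(1+\theta)^{b_i}$. In both situations the factor is at most $\big(Y/(1+Y)\big)^{b_i}$. Hence

$$P\le\frac{CY}{1+Y}=R=R\,\gamma(1).$$

Suppose next that $\theta>Y$. Then all $\lambda_i=1$ and $\sum_iy_i=k\theta$. Thus $u=\theta/Y$ lies in $(1,n/k]$. Bernoulli's inequality gives $1+y_i\ge(1+Y)^{y_i/Y}$, and (9) becomes

$$P\le C\,uY(1+Y)^{-u}=R\,\gamma(u).$$

Finally, for $x=q^{kM}$ and $u\ge1$,

$$(1-x)\,u\,x^{u-1}\le\int_x^1u\,\tau^{u-1}\,d\tau=1-x^u<1 .$$

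Hence $R\,\gamma(u)<C$, which completes the proof of Proposition 4. ∎

**Proof of Corollary 1.** Items 1 and 2 follow from Proposition 4 and from Proposition 2 with $u=1$, since $R\to C$ as $M\to\infty$.

For item 3, note that $(\ln\gamma)'(u)=1/u+\ln q^{kM}$. The maximum in (3) is therefore attained at $u=1$ if $q^{kM}\le1/e$, and at $u=n/k$ if $q^{nM}\ge1/e$. In general, $\gamma(\lfloor u\rfloor)\ge\gamma(u)\lfloor u\rfloor/u>\gamma(u)/2$.

For $M=1$, the orchestrator can apply each node's instrument for the pattern $\{1\}$ in advance. It adds the record to the seed and sends the output qubit. The record for the empty pattern is a classical random variable, which can also be added to the seed. The resulting protocol is pre-resolved. A pure state is unchanged by further conditioning, so the success probability does not decrease. ∎

## Appendix E: Proof of Proposition 5

A round succeeds exactly when the two nodes keep data qubits from the same slot. Consider one block, and put $x=\cos\phi$. A given pattern of size one, two or three has probability $w_1=pq^2$, $w_2=p^2q$ or $w_3=p^3$, respectively.

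Measuring $O(\alpha)\otimes O(\alpha')$ on an EPR pair gives outcomes $\sigma,\sigma'\in\{\pm1\}$ with probability

$$\tfrac14\big(1+\sigma\sigma'\cos(\alpha-\alpha')\big).$$

We sum the probabilities of agreement over ordered pairs of nonempty patterns.

- *At least one pattern has size one.* Whichever slot one node keeps, exactly one singleton pattern of the other node agrees with it. These pairs contribute $3w_1^2+2w_1(3w_2+w_3)$.
- *Both patterns have size two.* Equal patterns always agree. The pattern $\{1,2\}$ agrees with each of $\{1,3\}$ and $\{2,3\}$ with probability $(1+x)/4$. The patterns $\{1,3\}$ and $\{2,3\}$ agree with probability $(1-\cos2\phi)/4=(1-x^2)/2$. These pairs contribute $\big(5+x(1-x)\big)w_2^2$.
- *The sizes are two and three.* The full pattern behaves like $\{1,2\}$. These pairs contribute $2\big(1+\tfrac{1+x}2\big)w_2w_3=\big(4-(1-x)\big)w_2w_3$.
- *Both patterns have size three.* This pair contributes $w_3^2$.

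The total is

$$(w_1+2w_2+w_3)^2+(w_1+w_2)^2+w_1^2+(1-x)\,w_2\,(xw_2-w_3).$$

The first three terms equal $p^2+(pq)^2+(pq^2)^2$, which is the first-arrival value for three slots. For $x=1/(2q)$, the last term is

$$\Delta=p^4q\,(1-x)(xq-p)=\tfrac14\,p^4(1-2p)^2>0 .$$

Both nodes miss the first $l$ blocks with probability $q^{6l}$. The total gain over first-arrival access is therefore $\Delta\sum_{l=0}^{L-1}q^{6l}$, which proves (4). The comparisons follow from Proposition 4, since $R\to p/(2-p)$ as $M\to\infty$. ∎

## Appendix F: Proof of Proposition 6

We extend the no-cloning argument of [14] to many receivers. Replace each node $i$ by $m$ *virtual nodes* $(i,1),\dots,(i,m)$. Independently, give each carrier of link $i$ to each of these with probability $p$, and discard it with the remaining probability $1-mp$.

Every virtual node runs the instrument of node $i$ on the carriers it gets. The virtual nodes act on disjoint systems, so all of them can run together. Any *selection* of one virtual node per real node reproduces the real protocol.

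Let $H$ be the joint history of all virtual nodes. Given $H$, call a set of $k$ claiming virtual nodes at distinct real nodes *good* if their qubits have fidelity greater than $6/7$ with $|G_k\rangle$. Call a selection good if its claimants form a good set.

Suppose that a selection succeeds at level $\delta$ according to its own history. Its infidelity given $H$ then has conditional mean at most $\delta$. By Markov's inequality, the selection is good with conditional probability at least $1-7\delta$. Hence

$$(1-7\delta)P_s(\delta)\le\mathbb E[f], \tag{10}$$

where $f$ is the fraction of the $m^n$ selections that are good.

Distinct good sets $e$ and $e'$ are disjoint. Otherwise, choose $v\in e\cap e'$ and $w\in e\setminus e'$. The observables $Z_vZ_w$ and $\prod_{v'\in e'}X_{v'}$ anticommute, and each has expectation greater than $2\cdot\frac67-1=\frac57$. The squared expectations of two anticommuting $\pm1$-valued observables sum to at most one. Since $2\cdot(5/7)^2>1$, this is a contradiction.

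Let $\eta_i$ be the fraction of the virtual nodes of node $i$ that claim. Let $K_e$ be the set of real nodes of $e$. Then

$$f=m^{-k}\sum_{e\ \rm good}\ \prod_{i\notin K_e}(1-\eta_i).$$

By disjointness, at most $m\eta_i$ good sets have $\min K_e=i$. Therefore

$$f\le m^{1-k}\sum_{i=1}^n\eta_i\prod_{i'<i}(1-\eta_{i'})\le m^{1-k}.$$

Next, given $H$, a virtual node without carriers is in a product state with the rest. Any set containing it has fidelity at most $1/2$. Every good set therefore uses at least $k$ of the $nM$ carriers, and disjointness gives $f\le m^{-k}nM/k$. Substituting both bounds into (10) proves (5). ∎

## Appendix G: Proof of Proposition 7

In threshold-coded access, a chosen node decodes when a majority of its $2t-1$ shares arrives. For odd $M$ this has probability $\beta$.

For even $M$, it happens when $B>M/2$, or when $B=M/2$ and the unused last slot is lost. Given $B=M/2$, that slot is lost with probability $1/2$, so the probability is again $\beta$. Hence $P_s=P_s^0=\beta^k$.

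For the converse, an intersecting family contains at most one pattern from each complementary pair. For $p>1/2$, the larger pattern of a pair is the more likely one. Thus $\mu_{ic}\le\beta$.

Inequality (7) holds for every $p$. In each of its terms, bound by $\beta$ all the factors $\mu_{ic}$ except the one with $i=\min K_c$. This gives

$$P\le\beta^{k-1}\sum_{i=1}^n(1-s_i)\prod_{i'<i}s_{i'}\le\beta^{k-1}.$$

The smallest value of $1-P_s^0$ therefore lies between $1-\beta$ and $k(1-\beta)$. The Chernoff bound gives $1-\beta\le(4pq)^{M/2}$. The single term $\Pr[B=\lfloor M/2\rfloor]$ gives the matching lower bound $(4pq)^{M/2+o(M)}$. ∎
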